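\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\restatedname}{}
\newtheorem*{restatedthm}{\restatedname}
\newenvironment{restated}[1]{\renewcommand{\restatedname}{#1}\begin{restatedthm}}{\end{restatedthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
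\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\gr}{gr}

\title{Schubert Galois groups beyond wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a Schubert problem on a type $A$ flag manifold whose Galois group is not an iterated wreath product of symmetric groups, disproving a conjecture of Sottile--Yahl.
We also realize affine symplectic groups over $\bF_3$ as Galois groups of quantum Schubert problems in types $F_4$ and $E_8$.
By passing to real points, we show that for general real conditions exactly $3$ of their $9$, respectively $9$ of their $81$, solutions are real.
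\end{abstract}

\maketitle

\section{Introduction}

A \emph{Schubert problem} asks for the finitely many points of a flag variety $G/P$ that lie on general translates of given Schubert varieties. Moving the translates permutes the solutions, and the resulting monodromy group is the \emph{Galois group} of the problem~\cite{harris}. The same definition applies to \emph{quantum Schubert problems}, where one counts maps $\bP^1\to G/P$ sending fixed points into the translates.

Vakil~\cite{vakil} showed that many Schubert Galois groups on Grassmannians contain the alternating group, and described a problem of Derksen with six solutions and group $S_4$. Further small groups were found on flag manifolds by Ruffo--Sivan--Soprunova--Sottile~\cite{rsss} and, experimentally, by Billey--Vakil~\cite{billeyvakil}. Wreath products appear when one problem is composed with another, as in the work of Mart\'in del Campo--Sottile--Williams~\cite{msw} and Sottile--Williams--Ying~\cite{swy}.

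This leads to the \emph{inverse Galois problem for Schubert calculus}: which groups occur? Sottile--Yahl~\cite[\S6]{sottileyahl} conjectured that the Galois group of every Schubert problem on a type $A$ flag manifold is an iterated wreath product of symmetric groups. On Grassmannians one also expects a doubly transitive Galois group to be the full symmetric group, see Sottile--White~\cite{sottilewhite}.

In a related direction, Fulton~\cite{fulton} asked how many solutions of an enumerative problem can be real. On Grassmannians all of them can. This was proved by Vakil~\cite{vakil} for Schubert problems, and by Sottile~\cite{sottile} for quantum Schubert problems with conditions of codimension one.

\smallskip

In this paper we disprove the conjecture of Sottile--Yahl, and we show that quite different groups occur in exceptional types. The idea behind the second result is that a Schubert problem may depend on only part of its data, and that this part can have symmetries which the data do not have. In our examples the symmetries form a group with a pairing into the cube roots of unity, like the $3$-torsion of an abelian variety. Monodromy preserves the pairing and complex conjugation inverts it. This determines both the Galois group and the number of real solutions.

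\smallskip

Our results do not concern the Grassmannian case of the conjecture. We also do not know whether a simple group other than a cyclic or alternating one can be a composition factor in type $A$, or whether our exceptional groups occur in degree zero.

\subsection*{Main results}
Write $\Omega_k$ for the set of $k$-element subsets of $\{1,\dots,13\}$.

\begin{restated}{Theorem~\ref{thm:typeA}}
There is a Schubert problem on $\Fl(2,10,14,16;26)$ with Galois group
\[
\Gamma=\bigl(S_5^{\Omega_5}\times S_6^{\Omega_7}\bigr)\rtimes S_{13}.
\]
This group is not isomorphic to a symmetric group, to a nontrivial direct product, or to a nontrivial wreath product.
\end{restated}

Thus the conjecture fails for abstract groups, and it still fails if one allows direct products and arbitrary faithful transitive actions of the factors. The group $\Gamma$ is nevertheless an iterated extension of symmetric groups. Even this weaker property is lost in type $E_8$. We number simple roots as in Bourbaki.

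\begin{restated}{Theorem~\ref{thm:galois}}
There are three-point quantum Schubert problems on $F_4/P_2$ and $E_8/P_4$, with $9$ and $81$ solutions, whose Galois groups are
\[
\bF_3^2\rtimes\Sp_2(\bF_3)\qquad\text{and}\qquad \bF_3^4\rtimes\Sp_4(\bF_3)
\]
in their affine actions.
\end{restated}

Both groups are doubly transitive and neither contains the alternating group. The second has the simple composition factor $\PSp_4(\bF_3)$, of order $25920$. The problem on $F_4/P_2$ counts rational quartics meeting Schubert varieties of dimensions $4$, $8$ and $8$, see Proposition~\ref{prop:explicit}.

Finally, we give $G$ its split real structure.

\begin{restated}{Theorem~\ref{thm:real}}
For every general real choice of the Schubert varieties in Theorem~\ref{thm:galois}, exactly $3$ of the $9$, respectively $9$ of the $81$, solutions are real.
\end{restated}

The last two proofs use the parabolic construction of Friedman--Morgan~\cite{fm}, and the dictionary between parabolic and equivariant bundles~\cite{tw,bs}. The finite groups involved are known from Vinberg's theory of graded Lie algebras~\cite{rlyg,reeder,romanothorne}. What we add is their action on the solutions of a Schubert problem.

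\section{A counterexample in type $A$}

By a \emph{nontrivial wreath product} we mean a group $K^\Omega\rtimes R$, where $K\neq1$ and $R$ acts faithfully and transitively on a set $\Omega$ with at least two elements. An iterated wreath product of symmetric groups is either symmetric or of this form.

\begin{thm}\label{thm:typeA}
There is a Schubert problem on $\Fl(2,10,14,16;26)$ with Galois group $\Gamma=(S_5^{\Omega_5}\times S_6^{\Omega_7})\rtimes S_{13}$. This group is not isomorphic to a symmetric group, to a nontrivial direct product, or to a nontrivial wreath product.
\end{thm}

We start from a flag version of Derksen's problem, as in~\cite{rsss}. In the spirit of~\cite{swy} we then compose it with two further problems, attached to different steps of the flag.

\subsection{Derksen's problem}
We recall the following fact, see~\cite{vakil,sottileyahl}.

\begin{lem}\label{lem:derksen}
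Let $L_1,\dots,L_4$ be general $k$-dimensional subspaces of a $2k$-dimensional space $V$. There is a decomposition $V=\Pi_1\oplus\dots\oplus\Pi_k$ into planes such that the $2a$-dimensional subspaces meeting every $L_i$ in dimension at least $a$ are the sums $\Pi_I:=\bigoplus_{j\in I}\Pi_j$ with $|I|=a$. The monodromy group of the planes $\Pi_j$ is $S_k$.
\end{lem}

\begin{proof}
Write $V=U\oplus U$ so that $L_1,L_2$ are the summands, $L_3$ is the diagonal and $L_4$ is the graph of a general endomorphism $\phi$. The first two conditions say that the subspace is $U_1\oplus U_2$ with $\dim U_1=\dim U_2=a$. The third gives $U_1=U_2$, and the fourth says that $U_1$ is $\phi$-stable. So the $\Pi_j$ correspond to the eigenvalues of $\phi$.
\end{proof}

\subsection{The composed problem}
In $V=\bC^{26}$ take general subspaces $L_i,L_i',L_i''$ of dimensions $13,21,6$, for $1\le i\le 4$. We look for flags $V_2\subset V_{10}\subset V_{14}\subset V_{16}$ satisfying the twelve Schubert conditions
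\begin{gather}
\dim (V_{10}\cap L_i)\ge5\quad\text{and}\quad\dim (V_{14}\cap L_i)\ge7,\label{eq:base}\\
V_2\cap L_i'\neq0,\label{eq:sub}\\
V_{16}\cap L_i''\neq0.\label{eq:quot}
\end{gather}
Their codimensions are $52$, $4$ and $5$, and the flag manifold has dimension $244=4\cdot 61$.

By Lemma~\ref{lem:derksen}, the conditions \eqref{eq:base} give $V_{10}=\Pi_I$ and $V_{14}=\Pi_J$ with $I\in\Omega_5$, $J\in\Omega_7$ and $I\subset J$. Then \eqref{eq:sub} is the problem of that lemma for a plane in $\Pi_I$. It has a set $Z_I$ of five solutions. Likewise \eqref{eq:quot} is the problem for the plane $V_{16}/\Pi_J$ in $V/\Pi_J$, with a set $Z_J$ of six solutions. The solution set is therefore
\[
\bigsqcup_{I\subset J}Z_I\times Z_J .
\]

\begin{prop}\label{prop:gamma}
The Galois group of this problem is $\Gamma$.
\end{prop}

\begin{proof}
The Galois group is contained in $\Gamma$ and surjects onto $S_{13}$. It remains to show that, with the $L_i$ fixed, we obtain all of $S_5^{\Omega_5}\times S_6^{\Omega_7}$.

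Write $L_i'$ as the kernel of a map $V\to\bC^5$ and $L_i''$ as the image of a map $\bC^6\to V$. Let $\mathbb A$ be the affine space of these eight maps. The sets $Z_I$ define a normal finite cover of $\mathbb A$ with monodromy $S_5$, pulled back from $\Hom(\Pi_I,\bC^5)^4$. The sets $Z_J$ define one with monodromy $S_6$, pulled back from $\Hom(\bC^6,V/\Pi_J)^4$.

We claim that no two of these covers share a branch divisor. An irreducible branch divisor for $Z_I$ is the preimage of a hypersurface $D\subset\Hom(\Pi_I,\bC^5)^4$, which is stable under the connected group $\GL(\Pi_I)$. Suppose it is also a branch divisor for $Z_{I'}$ with $I'\ne I$. Then $D$ is stable under translation by all quadruples of maps vanishing on the proper subspace $\Pi_I\cap\Pi_{I'}$. The $\GL(\Pi_I)$-conjugates of these quadruples span the whole space, a contradiction. The dual argument applies to $Z_J$ and $Z_{J'}$. Finally, the covers $Z_I$ and $Z_J$ depend on disjoint sets of variables.

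Since $\mathbb A$ is simply connected, the monodromy group of each cover is generated by loops around its branch divisors. By the claim, these loops can be chosen to act trivially on all the other covers. Hence we obtain every factor of the product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
By Proposition~\ref{prop:gamma}, only the assertions about $\Gamma$ remain. The subgroups $N_5=A_5^{\Omega_5}$ and $N_7=A_6^{\Omega_7}$ are minimal normal, and their product has trivial centralizer. So $\Gamma$ has exactly two minimal normal subgroups, and it is not a symmetric group.

Suppose that $\Gamma$ is a nontrivial direct product. Each factor contains one of $N_5,N_7$ and centralizes the other. It therefore acts trivially on $\Omega_5$ or on $\Omega_7$, and has trivial image in $S_{13}$. This is impossible.

Suppose that $\Gamma=K^\Omega\rtimes R$ is a nontrivial wreath product. The normal subgroup $K^\Omega$ contains its centralizer, so it contains $N_5$ and $N_7$. A nonabelian simple subnormal subgroup of $K^\Omega$ lies in a unique factor $K$. Applied to the simple factors of $N_5$ and $N_7$, this gives $\Gamma$-equivariant surjections $\Omega_5\to\Omega$ and $\Omega_7\to\Omega$. The actions of $S_{13}$ on $\Omega_5$ and $\Omega_7$ are primitive, so both maps are bijections. But $|\Omega_5|=1287$ and $|\Omega_7|=1716$.
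\end{proof}

\section{Rational curves and equivariant bundles}

In this section we rewrite certain quantum Schubert problems as problems about bundles on an elliptic curve with an automorphism of order three.

\subsection{Quantum Schubert problems}
From now on $G$ is the complex simple group of type $F_4$ or $E_8$, with Lie algebra $\fg$ and Weyl group $W$. It is simply connected and equals $\Aut(\fg)$. We use the following notation.
\[
\begin{array}{c|ccccc}
G& r=\operatorname{rank}G & n & P & Q & \text{type of }M\\ \hline
F_4&4&3&P_2&P_2&A_2\times \tilde A_2\\
E_8&8&9&P_4&P_2&A_8
\end{array}
\]
Put $X=G/P$ and $Y=G/Q$, and let $\varpi$ and $\lambda$ be the fundamental coweights defining $P$ and $Q$. The Fano index of $X$ is $r+1$. We call $\langle\alpha,\lambda\rangle\in\{-3,\dots,3\}$ the \emph{level} of a root $\alpha$.

Let $\zeta=e^{2\pi i/3}$ and $\theta=\lambda(\zeta)^{-1}$. The centralizer $M$ of $\theta$ is connected, and its roots are those of level $0$ or $\pm3$. The roots of level $3$ lie in a factor of type $A_{n-1}$, where they are the roots $\epsilon_j-\epsilon_n$ with $j<n$. The classes of elements of order three have centralizers of dimensions $22,22,16$ in $F_4$, and $134,92,86,80$ in $E_8$. In both cases $\theta$ belongs to the last class.

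For $\mu\in W\varpi$, let $x_\mu\in X$ be the torus fixed point whose stabilizer has the roots $\alpha$ with $\langle\alpha,\mu\rangle\ge0$. For $y=gQ\in Y$ put $X_\mu(y):=gQx_\mu$. Its closure is a Schubert variety of codimension
\[
c(\mu)=\#\{\alpha\mid\langle\alpha,\lambda\rangle<0,\ \langle\alpha,\mu\rangle<0\}.
\]

\begin{defn}
Let $(t_0,t_1,t_2)=(0,1,\infty)$. For $d\geq 0$, $\bmu=(\mu_0,\mu_1,\mu_2)$ and $y\in Y^3$ we put
\begin{align*}
\Sol_y(d,\bmu)&:=\{f:\bP^1\to X\mid \deg f=d,\ f(t_i)\in X_{\mu_i}(y_i)\text{ for all } i\},\\
e(d,\bmu)&:=\dim X+(r+1)d-\textstyle\sum_i c(\mu_i).
\end{align*}
\end{defn}

The variety of maps of degree $d$ is irreducible of dimension $\dim X+(r+1)d$, by~\cite{thomsen}. Hence
\[
I(d,\bmu):=\{(f,y)\mid f\in\Sol_y(d,\bmu)\}
\]
is irreducible of dimension $\dim Y^3+e(d,\bmu)$. For general $y$, the set $\Sol_y(d,\bmu)$ is thus empty if $e(d,\bmu)<0$. If $e(d,\bmu)=0$ it is finite, and its cardinality is the three-point Gromov--Witten invariant of the Schubert classes~\cite{fp}. The Galois group is its monodromy group over $Y^3$.

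\subsection{Equivariant bundles}
Let $E$ be the smooth projective curve $v^3=t(t-1)$, of genus one. Let $\sigma$ be its automorphism with $\sigma^*v=\zeta v$ and $\sigma^*t=t$. The fixed points $p_0,p_1,p_2$ lie over $t_0,t_1,t_2$. They have local coordinates $z=v,\ v,\ v/t$, and in each case $\sigma^*z=\zeta z$. We use $u=z^3$ as a local coordinate on $\bP^1$.

We view $G$-bundles as bundles of Lie algebras with fiber $\fg$. Let $\cB$ be the smooth stack of $\sigma$-equivariant $G$-bundles on $E$ for which $\sigma$ acts on the fiber at each $p_i$ by a conjugate of $\theta$.

A point $y_i=g_iQ$ gives a filtration $\fg^{\ge k}_{y_i}$ of $\fg$, the $g_i$-translate of the filtration by level. For $y\in Y^3$, let $\cA_y\subset\fg\otimes\bC(E)$ be the sheaf that equals $\fg\otimes\cO_E$ away from the $p_i$ and has stalks
\[
(\cA_y)_{p_i}=\sum_k z^{-k}\,\fg_{y_i}^{\ge k}\otimes\cO_{E,p_i}=\Ad\bigl(g_i\lambda(z)^{-1}\bigr)(\fg\otimes\cO_{E,p_i}).
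\]
Then $\cA_y$ belongs to $\cB$.

Locally, for $y_i=Q$, its equivariant automorphisms form the parahoric group
\[
\mathcal G=G(\bC((u)))\cap\lambda(z)^{-1}G(\bC[[z]])\lambda(z).
\]
The action on the fiber maps $\mathcal G$ onto $M$. Comparing root subgroups shows that $\mathcal G$ contains
\[
\mathcal I=\{g\in G(\bC[[u]])\mid g(0)\in Q\}
\]
as the preimage of the parabolic subgroup of $M$ with roots of level $0$ and $-3$. So $\mathcal G/\mathcal I\cong\bP^{n-1}$.

\begin{lem}\label{lem:dominant}
The stack $\cB$ is irreducible. The morphism $Y^3\to\cB$, $y\mapsto\cA_y$, is smooth and dominant, and its nonempty fibers are irreducible.
\end{lem}

\begin{proof}
This is an instance of the dictionary of~\cite{tw,bs}. Let $\widetilde\cB$ be the stack of $G$-bundles on $\bP^1$ with reductions to $Q$ at the $t_i$. Pulling back and modifying as above defines $\widetilde\cB\to\cB$. On the formal disc at $p_i$, an equivariant bundle is determined up to isomorphism by the action on its fiber. So the modification can always be undone, and the ways of doing so at $p_i$ form $\mathcal G/\mathcal I$. Thus $\widetilde\cB\to\cB$ is a bundle with fiber $(\bP^{n-1})^3$.

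As $G$ is simply connected, the smooth stack $\widetilde\cB$ is connected. The trivial bundle on $\bP^1$ is rigid, so $[Y^3/G]$ is open in $\widetilde\cB$. The lemma follows.
\end{proof}

\subsection{From curves to reductions}
A \emph{reduction} $\cF$ of a $G$-bundle $\cA$ will mean a reduction to $P$. It gives a decreasing filtration $\cF^k$ of $\cA$, modeled on the filtration of $\fg$ defined by $\varpi$, with graded pieces $\gr^k$. Since $X$ is projective, a reduction at the generic point extends uniquely to $E$. The $\sigma$-invariant reductions of $\cA_y$ are therefore the points of $X(\bC(E))^\sigma=X(\bC(t))$, that is, the maps $f:\bP^1\to X$. We write $\cF_f$ for the reduction given by $f$.

For an equivariant vector bundle $V$ put $\chi(V):=\dim H^0(V)^\sigma-\dim H^1(V)^\sigma$. For an invariant reduction put $\chi(\cF):=\chi(\cA/\cF^0)$. Its \emph{local class} at $p_i$ is the $G$-orbit in $G\times X$ given by the action of $\sigma$ on the fiber and the value of $\cF$. The pairs $(\theta,x_\mu)$ and $(\theta,x_{\mu'})$ are in the same class if and only if $\mu,\mu'$ are conjugate under the Weyl group $W_M$. Let
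\[
b(\mu):=\#\{\alpha\mid\langle\alpha,\lambda\rangle=3,\ \langle\alpha,\mu\rangle<0\}.
\]

\begin{lem}\label{lem:local}
If $f\in\Sol_y(d,\bmu)$, then $\cF_f$ has local classes $(\theta,x_{\mu_i})$, and
\[
\chi(\cF_f)=e(d,\bmu)+\textstyle\sum_i b(\mu_i).
\]
\end{lem}

\begin{proof}
Work on the formal disc at $t_i$, with $y_i=Q$. There $f=gx_{\mu_i}$ for some $g\in\mathcal I$. As $\mathcal I\subset\mathcal G$, we may assume that $f=x_{\mu_i}$ is constant. This gives the local class.

Now $\cA_y/\cF_f^0$ has local basis $z^{-k}\xi_\alpha$, where $\xi_\alpha$ is a root vector with $\langle\alpha,\mu_i\rangle<0$ and $k$ is the level of $\alpha$. Its invariant sections have basis $u^{-\lfloor k/3\rfloor}\xi_\alpha$. So the invariant direct image of $\cA_y/\cF_f^0$ is a modification of $f^*T_X$ at the $t_i$, which changes the degree by $\sum_i(b(\mu_i)-c(\mu_i))$. Apply Riemann--Roch on $\bP^1$.
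\end{proof}

\begin{cor}\label{cor:intrinsic}
Let $y$ be general and let $f\in\Sol_y(d,\bmu)$ satisfy $\chi(\cF_f)=0$. Then $e(d,\bmu)=0$ and all $b(\mu_i)=0$. Moreover, $\Sol_y(d,\bmu)$ is the set of all invariant reductions of $\cA_y$ with $\chi=0$ and the same local classes as $\cF_f$. In particular it is stable under the equivariant automorphisms of $\cA_y$.
\end{cor}

\begin{proof}
Only finitely many $(d,\bmu)$ satisfy $e+\sum b(\mu_i)=0$, and for general $y$ those with $e<0$ have no solutions. This proves the first statement. The condition $b(\mu)=0$ says that the last coordinate of $\mu$ in the factor $A_{n-1}$ is a smallest one. Within a $W_M$-orbit it singles out one orbit of the Weyl group of $Q$, hence one variety $X_\mu(y_i)$. So the local classes determine the three Schubert conditions, and $e=0$ determines $d$. The converse inclusion is Lemma~\ref{lem:local}.
\end{proof}

\section{Affine symplectic Galois groups}

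The goal of this section is the following theorem.

\begin{thm}\label{thm:galois}
There is a pair $(d,\bmu)$ with $e(d,\bmu)=0$ whose quantum Schubert problem has $n^2=3^{r/2}$ solutions and Galois group $\bF_3^{r/2}\rtimes\Sp_{r/2}(\bF_3)$, in its affine action.
\end{thm}

We first determine the automorphisms of a general point of $\cB$. We then find a problem whose solutions form a torsor under them, and compute its monodromy.

\subsection{The general equivariant bundle}
We write $\Aut(\cA)$ for the automorphism group of the underlying $G$-bundle. It carries an action of $\sigma$.

\begin{lem}\label{lem:general}
A general $\cA\in\cB$ is semistable, $\Aut(\cA)$ is a torus of dimension $r$, and $H:=\Aut(\cA)^\sigma$ is finite.
\end{lem}

\begin{proof}
Let $T\subset G$ be a maximal torus with Lie algebra $\ft$, and let $h\in\{12,30\}$ be the Coxeter number. A lift of a Coxeter element has order $h$~\cite{kostant}. Let $\theta'$ be its power of exponent $h/3$, with image $w\in W$. No exponent of $W$ is divisible by $3$, so $1+w+w^2=0$ on $\ft$. Thus $\theta'$ permutes the root spaces freely, and its centralizer has dimension $48/3$ or $240/3$. Hence $\theta'$ is conjugate to $\theta$.

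Let $\sigma$ act on the trivial bundle $E\times\fg$ through $\theta'$, and let $\omega\neq0$ be a holomorphic $1$-form on $E$. Let $\fc\subset\ft$ be the eigenspace of $w$ on which $a\otimes\bar\omega$ is invariant. Since $\ft=\fc\oplus\bar\fc$, no root vanishes on $\fc$. The operators $\bar\partial+\ad(a)\bar\omega$ define an analytic family
\begin{equation}\label{eq:family}
\cA^a\in\cB,\qquad a\in\fc,
\end{equation}
of bundles induced from $T$-bundles of degree zero. For small regular $a$, the automorphisms of $\cA^a$ are constant and centralize $a$, so $\Aut(\cA^a)=T$. At such $a$ the Kodaira--Spencer map is the isomorphism
\[
\fc\xrightarrow{\simeq}(\ft\otimes H^1(\cO_E))^\sigma=H^1(\cA^a)^\sigma .
\]
So these bundles are Zariski dense in the irreducible stack $\cB$. They have the stated properties, and those properties are constructible.
\end{proof}

Fix a general $\cA$ and identify $\Aut(\cA)$ with a maximal torus $T$ through the fiber at $p_0$. Then
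\begin{equation}\label{eq:roots}
\cA=(\ft\otimes\cO_E)\oplus\bigoplus_\alpha\cL_\alpha .
\end{equation}
The line bundles $\cL_\alpha$ have degree zero by semistability, and are nontrivial since $H^0(\cA)=\ft$. The action of $\sigma$ on $T$ is by an element $w\in W$ with $1+w+w^2=0$. If $\Lambda$ is the cocharacter lattice, then
\[
H=T^w\cong\Lambda/(1-w)\Lambda\cong\bF_3^{r/2}.
\]

\subsection{The pairing}
The fiber at $p_0$ embeds $H$ in $M$, and the factor $A_{n-1}$ gives a homomorphism $M\to\PGL_n$. Lifts of $h,h'\in H$ to $\GL_n$ commute up to a scalar $\beta(h,h')$. This defines an alternating pairing on $H$ with values in the cube roots of unity.

\begin{lem}\label{lem:pairing}
The pairing $\beta$ is nondegenerate.
\end{lem}

\begin{proof}
A character of $T$ is trivial on $H$ if and only if it lies in the image of $1-w$. This map triples squared lengths, while the squared length of a root is at most twice the minimum of the root lattice. So no root is trivial on $H$. Hence $\fg^H=\ft$, and the invariants of $H$ in $\operatorname{Lie}M$ are $\ft^w=0$.

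The lifts of $H$ therefore act irreducibly on $\bC^n$ and span the algebra of $n\times n$ matrices. As $|H|=n^2$, lifts of the distinct elements of $H$ are linearly independent. An element of the radical of $\beta$ has a scalar lift, so it is trivial.
\end{proof}

\subsection{Minimal reductions}
The Levi factor $L$ of $P$ consists of the tuples with equal determinants in $\GL_2\times\GL_3$, respectively $\GL_2\times\GL_3\times\GL_5$. The common determinant is the fundamental character of $P$. By~\cite{atiyah} there is a unique $L$-bundle $\eta$ whose associated vector bundles are stable with determinant $\cO_E(-p_0)$. Its automorphism group is the center $\varpi(\bC^*)$ of $L$.

The root defining $P$ is the special root in the sense of~\cite{fm}. The main theorem of that paper gives the following.

\begin{thm}[Friedman--Morgan]\label{thm:fm}
Consider the $P$-bundles on $E$ whose Levi quotient is isomorphic to $\eta$. The one induced from $\eta$ gives an unstable $G$-bundle. All the others give semistable $G$-bundles, and this is a bijection from their isomorphism classes to the S-equivalence classes of semistable $G$-bundles.
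\end{thm}

We call a reduction \emph{minimal} if its Levi quotient is isomorphic to $\eta$. For such a reduction, $\gr^k$ with $k\ne0$ is semistable of slope $-k/6$, respectively $-k/30$. For $k=1,2,\dots$ the ranks are $(12,6,2)$, respectively $(30,30,20,15,6,5)$. Hence $H^1(\gr^k)=0$ for $k<0$, and
\begin{equation}\label{eq:h1}
\bigl(\dim H^1(\gr^k)\bigr)_{k>0}=(2,2,1),\quad\text{respectively}\quad(1,2,2,2,1,1).
\end{equation}
The piece $\gr^0$ is the sum of its center $\cO_E$ and the traceless endomorphisms of stable bundles. So $H^1(\gr^0)=H^1(\cO_E)$.

\begin{prop}\label{prop:torsor}
For general $\cA\in\cB$, the set $\Sigma(\cA)$ of invariant minimal reductions is an $H$-torsor. Its elements satisfy $\chi=0$.
\end{prop}

\begin{proof}
The bundle \eqref{eq:roots} is polystable and $H^1(\cL_\alpha)=0$ for all $\alpha$, so it is the only bundle in its S-equivalence class. By Theorem~\ref{thm:fm}, it has minimal reductions and $T$ acts transitively on them. As $\sigma^*\eta\cong\eta$, they are permuted by $\sigma$. Suppose $\sigma\cF=s_0\cF$ with $s_0\in T$. Since $1-w$ is surjective on $T$, we can write $s_0=s\,\sigma(s)^{-1}$, and then $s\cF$ is invariant. So we may assume $\cF\in\Sigma(\cA)$.

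We claim that $\cF$ has trivial stabilizer in $T$. An element $s$ of the stabilizer induces an automorphism $\varpi(c)$ of $\eta$, so it acts on $\gr^k$ by $c^k$. The scalar $c$ determines $s$, because $T$ has no nontrivial unipotent elements. The element $\sigma(s)$ has the same scalar. Hence $s\in H$ and $c^3=1$.

Suppose $c\neq1$. The fixed subbundle $\cA^s$ is then filtered by the $\gr^k$ with $3\mid k$. Since $H^1(\cO_E)^\sigma=0$, \eqref{eq:h1} gives
\[
\dim H^1(\cA^s)^\sigma\le 1,\quad\text{respectively}\quad\dim H^1(\cA^s)^\sigma\le3 .
\]
But $\ft\otimes\cO_E$ is an equivariant summand of $\cA^s$, and it contributes $r/2=2$, respectively $4$. This proves the claim. Consequently $s\cF$ is invariant exactly when $s\in H$, and $\Sigma(\cA)$ is an $H$-torsor.

Finally, $H^1(\cA/\cF^0)=0$. So the space of invariant reductions is smooth of dimension $\chi(\cF)$ at $\cF$. Stability is open, and there are only three $\sigma$-invariant line bundles of degree $-1$. Hence invariant reductions near $\cF$ are again minimal. They are finite in number, so $\chi(\cF)=0$.
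\end{proof}

\begin{prop}\label{prop:problem}
There is a pair $(d,\bmu)$ with $e(d,\bmu)=0$ such that $\Sol_y(d,\bmu)=\Sigma(\cA_y)$ for general $y$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dominant}, Proposition~\ref{prop:torsor} applies to $\cA_y$ for general $y$. By Corollary~\ref{cor:intrinsic}, $\Sigma(\cA_y)$ lies in $\Sol_y(d,\bmu)$ for one of the finitely many pairs with $e(d,\bmu)=0$. Choose a pair that occurs for a Zariski dense set of $y$.

The points $(f,y)\in I(d,\bmu)$ with $\cF_f$ minimal form a constructible set that dominates $Y^3$. As $I(d,\bmu)$ is irreducible of dimension $\dim Y^3$, the complement of this set does not dominate $Y^3$. So for general $y$ the set $\Sol_y(d,\bmu)$ is nonempty and contained in $\Sigma(\cA_y)$. It is $H$-stable by Corollary~\ref{cor:intrinsic}, which gives equality.
\end{proof}

\subsection{Monodromy}
The next lemma is known, see~\cite{reeder,romanothorne}. We include the short proof.

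\begin{lem}\label{lem:centralizer}
The image of the centralizer $C_W(w)$ in $\Aut(H)$ has order $|\Sp_{r/2}(\bF_3)|$.
\end{lem}

\begin{proof}
By~\cite{springer}, the order of $C_W(w)$ is the product of the degrees of $W$ that are divisible by $3$. This is $72=3\,|\Sp_2(\bF_3)|$, respectively $155520=3\,|\Sp_4(\bF_3)|$. So it suffices to show that the kernel is $\langle w\rangle$.

The lattice $\Lambda$ is the root lattice $D_4$ or $E_8$. Let $g$ be in the kernel and let $\gamma\in\Lambda$ have squared length $2$. The three vectors $w^jg\gamma-\gamma$ lie in $(1-w)\Lambda$, whose minimum is $6$. The products $(w^jg\gamma,\gamma)$ add up to zero, so one of the three vectors has squared length at most $4$, and vanishes. Thus every such $\gamma$ lies in one of the mutually orthogonal spaces $\ker(g-w^j)$. These $\gamma$ form an irreducible root system, so $g$ is a power of $w$.
\end{proof}

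\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Take $(d,\bmu)$ from Proposition~\ref{prop:problem}. Over a dense open substack $\cB^\circ\subset\cB$, the sets $\Sigma(\cA)$ form a finite \'etale cover. By Lemma~\ref{lem:dominant}, its Galois closure remains irreducible after pullback to $Y^3$. So the Galois group of the problem is the monodromy group of this cover.

Monodromy respects the torsor structure and the pairing $\beta$. Hence it lies in $H\rtimes\Sp(H,\beta)$. It contains the translations, since $H$ is the automorphism group of a point of $\cB^\circ$.

Now restrict the family \eqref{eq:family} to a small ball around $0\in\fc$. The regular $a$ with $\cA^a\in\cB^\circ$ form the complement of a proper analytic subset, which is connected. Over this set $H=T^w$ is constant. As $1-w$ is surjective on $T$, each $g\in C_W(w)$ has a lift commuting with $\theta'$. This lift is an equivariant isomorphism $\cA^a\to\cA^{ga}$. Followed by a path from $ga$ to $a$, it gives a loop in $\cB^\circ$ acting on $H$ by $g$. By Lemmas~\ref{lem:pairing} and~\ref{lem:centralizer}, these loops give all of $\Sp(H,\beta)$.
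\end{proof}

\subsection{The problem in type $F_4$}
We use the standard coordinates, with roots $\pm e_i\pm e_j$, $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Then $\lambda=\varpi=(2,1,1,0)$ and $\dim X=20$.

\begin{prop}\label{prop:explicit}
In type $F_4$, the problem of Theorem~\ref{thm:galois} is given by
\[
d=4,\qquad \mu_0=(1,2,1,0),\qquad\mu_1=\mu_2=(1,1,0,2).
\]
The three Schubert varieties have codimensions $16$, $12$ and $12$.
\end{prop}

\begin{proof}
Say that a vector in a fiber at $p_i$ has \emph{weight} $k\in\bZ/3$ if $\sigma^*$ multiplies it by $\zeta^{-k}$. Let $V\langle k\rangle$ be $V$ with all weights shifted by $k$. Then $K_E=\cO_E\langle-1\rangle$, and $\cO_E(p_0)$ has weights $1,0,0$ at $p_0,p_1,p_2$. Riemann--Roch for the invariant direct image gives
\begin{equation}\label{eq:rr}
\chi(V)=\operatorname{rank}V+\tfrac13(\deg V-\operatorname{wt}V),
\end{equation}
where $\operatorname{wt}V$ is the sum of all weights at the three points, taken in $\{0,1,2\}$.

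Let $\cF\in\Sigma(\cA)$. Let $A$ and $B$ be the duals of the stable bundles of ranks $2$ and $3$ given by its Levi quotient. They are equivariant of degree one, with the same determinant $D$.

A stable bundle $V$ of degree one has a single line of sections, say of weight $k$. If its rank exceeds one, $V$ is a nonsplit extension of a stable bundle $V'$ by $\cO_E\langle k\rangle$~\cite{atiyah}. The extension class is invariant, so by Serre duality the sections of $V'$ have weight $k+1$. Hence $B$ is filtered by $\cO_E\langle k\rangle$, $\cO_E\langle k+1\rangle$ and $\cO_E(p_0)\langle k+2\rangle$ for some $k$, and $D=\cO_E(p_0)$. In turn, $A$ must be filtered by $\cO_E\langle1\rangle$ and $\cO_E(p_0)\langle2\rangle$.

Since $\chi(\cF)=0$ and the negative graded pieces have no $H^1$, the bundle $\gr^{-2}=S^2B^*\otimes D$ has $\chi=0$. It has rank $6$ and degree $2$, and its weights add up to $6$ at each of $p_1,p_2$. By \eqref{eq:rr} its weights at $p_0$ add up to $8$. These weights are $k+1,k+1,k+1,k,k,k-1$, which forces $k=1$. We obtain the following weights.
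\[
\begin{array}{c|cc}
 & A & B\\ \hline
p_0&0,1&1,1,2\\
p_1,p_2&1,2&0,1,2
\end{array}
\]
They determine the action of $\sigma$ up to conjugacy in $L$, and hence the local classes.

For the class $(\theta,x_\mu)$, the weights of $A$ are the levels of the roots with $\langle\alpha,\mu\rangle=-3$. The weights of $B$ are the levels of the short roots with $\langle\alpha,\mu\rangle=-2$. For $\mu_0$ these roots are
\[
-e_1-e_2,\ -e_2-e_3\qquad\text{and}\qquad -e_2,\ -\tfrac12(1,1,1,\pm1),
\]
with levels $-3,-2$ and $-1,-2,-2$. For $\mu_1$ they are
\[
-e_1-e_4,\ -e_2-e_4\qquad\text{and}\qquad -e_4,\ -\tfrac12(1,1,\pm1,1),
\]
with levels $-2,-1$ and $0,-2,-1$. Modulo $3$ this matches the table.

The roots of level $3$ are $e_1+e_2$ and $e_1+e_3$, so $b(\mu_0)=b(\mu_1)=0$. By Corollary~\ref{cor:intrinsic} and its proof, these are the required Schubert conditions. Counting roots gives $c(\mu_0)=16$ and $c(\mu_1)=12$. Then $20+5d=40$ gives $d=4$.
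\end{proof}

\section{Real solutions}

We equip $G$, $X$ and $Y$ with their split real structures. For $y\in Y(\bR)^3$, the real solutions of a problem are the fixed points of complex conjugation on its complex solutions.

\begin{thm}\label{thm:real}
Let $(d,\bmu)$ be as in Theorem~\ref{thm:galois}. For all real $y$ in a dense Zariski open subset of $Y^3$, exactly $n$ of the $n^2$ maps in $\Sol_y(d,\bmu)$ are real.
\end{thm}

\begin{proof}
Let $y$ be a real point at which Propositions~\ref{prop:torsor} and~\ref{prop:problem} hold. The curve $E$, the points $p_i$ and their coordinates $z$ are defined over $\bR$. So complex conjugation $\tau$ acts on $\fg\otimes\bC(E)$ and preserves $\cA_y$. It satisfies $\tau\sigma\tau=\sigma^{-1}$. Hence it acts on $H\subset G(\bC(t))$ and on $\Sol_y(d,\bmu)\subset X(\bC(t))$, with $\tau(hf)=\tau(h)\tau(f)$.

The group $G(\bR)$ is transitive on $Y(\bR)$, so we may assume $y_0=Q$. Then $\Ad\lambda(z)$ identifies the fiber of $\cA_y$ at $p_0$ with $\fg$ over $\bR$. The group $M$ is split, so $M\to\PGL_n$ can be chosen over $\bR$. Therefore
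\[
\beta(\tau h,\tau h')=\overline{\beta(h,h')}=\beta(h,h')^{-1}.
\]
It follows that both eigenspaces of $\tau$ on the $\bF_3$-vector space $H$ are isotropic. By Lemma~\ref{lem:pairing} each has order at most $n$. As $|H|=n^2$, we get $|H^\tau|=n$.

The number of solutions is odd, so some solution $f$ is real. Every solution is $hf$ for a unique $h\in H$, and it is real if and only if $h\in H^\tau$.
\end{proof}

\begin{rem}
The nine flexes of a plane cubic have the same Galois group as the problem on $F_4/P_2$, see~\cite{harris}, and exactly three of them are real on a smooth real cubic. There the role of $\beta$ is played by the Weil pairing.
\end{rem}

\end{document}
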